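\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\hS}{\widehat{\Sigma}_S}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{cond}{Condition}

\title{Strong Consistency of Multivariate Spectral Variance Estimators
under Central Limit Theorem Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential stopping rules for Markov chain Monte Carlo call for a strongly
consistent estimator of the covariance matrix in the central limit theorem.
We prove that spectral variance estimators are strongly consistent under the
standard sufficient conditions for that theorem, with no additional moments,
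whenever the truncation point satisfies $b_n\to\infty$ and
$b_n=o(n/\log\log n)$. The convergence is uniform over truncation lags, so
discontinuous and data-dependent lag windows are allowed. For reversible
chains and smooth windows, finiteness of the asymptotic covariance is enough.
We show that the rate $n/\log\log n$ and the required order of polynomial
ergodicity cannot be improved. Without reversibility, the central limit
theorem alone does not imply strong consistency.
\end{abstract}

\section{Introduction}

The error of a Markov chain Monte Carlo (MCMC) estimate is usually assessed
through a central limit theorem (CLT), whose covariance matrix is estimated
from the same run. When that estimate also decides when to stop, the usual
justification asks it to converge with probability 1 (Glynn and Whitt, 1992).
Vats, Flegal and Jones (2015), henceforth VFJ, proved such convergence for
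multivariate spectral variance estimators (MSVEs). Their assumptions are
considerably stronger than those needed for the CLT, and they confine the
truncation point to a range that is hard to identify. We remove both
restrictions.

To fix notation, let $X=\{X_t\}$ be a Harris ergodic Markov chain with kernel
$P$ and invariant distribution $F$. Let $g$ take values in $\mathbb R^p$, and
estimate $\theta=\E_Fg$ by $\theta_n=n^{-1}\sum_{t=1}^ng(X_t)$. Our target is
the matrix $\Sigma$ in
\begin{equation}\label{eq:clt}
\sqrt n(\theta_n-\theta)\stackrel{d}{\to}\mathrm N_p(0,\Sigma).
\end{equation}
The chain is \emph{polynomially ergodic of order $\xi$} if
$\|P^n(x,\cdot)-F\|_{TV}\le M(x)n^{-\xi}$ with $\E_FM<\infty$. The CLT then
holds if $\E_F\|g\|^{2+\delta}<\infty$ and $\xi>1+2/\delta$ (Jones, 2004).

Following Damerdji (1991) and Flegal and Jones (2010), VFJ start from a strong
invariance principle (SIP): with probability 1,
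\begin{equation}\label{eq:sip}
n(\theta_n-\theta)=LB(n)+O(\psi(n)),
\end{equation}
where $B$ is a standard Brownian motion, $LL^T=\Sigma$, and $\psi$ is positive
and nondecreasing. They assume a second SIP for the squares of the components
of $g-\theta$, and obtain both from polynomial ergodicity and $4+\delta$
moments, with $\psi(n)=n^{1/2-\lambda}$ for an unspecified $\lambda>0$. For the
usual smooth windows and the truncation point $b_n=\lfloor n^\nu\rfloor$, their
conditions require $1-2\lambda<\nu<1/2$. Explicit SIP rates have since been
found by Banerjee and Vats (2024) and Pengel, Yang and Zhou (2024). The method
still needs $b_n$ to dominate $\psi(n)^2$.

Other methods limit $b_n$ from above. Atchad\'e (2011) uses martingale
approximation under a geometric drift condition and $2+\delta$ moments. He
takes $b_n=O(n^{1/2})$, with further constraints linking $b_n$, the moments
and the smoothness of the window. For time series, de Jong (2000) proves
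strong consistency under mixing conditions. Ge and Liu (2026) prove it under
functional dependence conditions and $r>2$ moments, for $b_n$ slightly smaller
than $n^{1-2/\min(r,4)}$. These three papers allow forms of nonstationarity
that we do not consider. Consistency in probability under conditions matching
those of the CLT is known; see de Jong and Davidson (2000). To our knowledge,
an almost sure counterpart has not been available.

\subsection{Motivating Example}

Suppose the draws are independent and $g(X_t)$ has a $t$ distribution with
three degrees of freedom. Then $|g(X_n)|>n^{1/3}$ infinitely often, so
\eqref{eq:sip} forces $\lambda\le1/6$. The conditions of VFJ would need both
$\nu>2/3$ and $\nu<1/2$. Corollary~\ref{cor:mc} below gives strong consistency
for every $\nu\in(0,1)$. It does the same if the draws come from any
geometrically ergodic sampler. For a reversible sampler,
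Theorem~\ref{thm:rev} asks for no rate of ergodicity at all.

Section~\ref{sec:results} states the consistency theorems,
Section~\ref{sec:sharp} shows that their main hypotheses are sharp, and
Section~\ref{sec:disc} describes what is left open. The longer proofs are in
the appendix.

\section{Spectral Estimators and Results}\label{sec:results}

\subsection{Definition of MSVE}

Put $Y_t=g(X_t)-\theta$ and $\gamma(s)=\E_F[Y_tY_{t+s}^T]$. Let
\[
\gamma_n(s)=\frac1n\sum_{t:\,1\le t,\,t+s\le n}(Y_t-\bar Y_n)(Y_{t+s}-\bar Y_n)^T,
\qquad
\hS=\sum_{|s|<b_n}w_n(s)\gamma_n(s).
\]
Here $w_n$ is the lag window and the positive integer $b_n$ is the truncation
point.

\begin{cond}\label{c:w}
The functions $w_n$ on $\mathbb Z$ are even and uniformly bounded, $w_n(0)=1$,
and $w_n(s)=0$ for $|s|\ge b_n$.
\end{cond}

\begin{cond}\label{c:b}
As $n\to\infty$, $b_n\to\infty$ and $b_nn^{-1}\log\log n\to0$.
\end{cond}

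Write $\Delta_1w(k)=w(k-1)-w(k)$ and $\Delta_2w(k)=w(k-1)-2w(k)+w(k+1)$, and
set $\|\Delta_jw\|_1=\sum_{k\ge1}|\Delta_jw(k)|$. Summation by parts, as in
Damerdji (1991), gives
\begin{equation}\label{eq:mix}
w_n(s)=\sum_{k=1}^{b_n}\Delta_1w_n(k)\,I(|s|<k)
      =\sum_{k=1}^{b_n}\Delta_2w_n(k)\,(k-|s|)_+ .
\end{equation}
Also $1\le\|\Delta_1w_n\|_1\le b_n\|\Delta_2w_n\|_1$.

\subsection{Strong Consistency of MSVE}

\subsubsection{Mixing Processes}

Our first result does not use the Markov property. Let $\{Y_t\}$ be strictly
stationary with mean zero. For $k\ge1$, let $\beta(k)$ and $\rho(k)$ be the
absolute regularity coefficient and the maximal correlation between
$\sigma(Y_t:t\le0)$ and $\sigma(Y_t:t\ge k)$. Set $\beta(0)=1$ and
$Q(u)=\inf\{x\ge0:\Pr(\|Y_0\|>x)\le u\}$.

\begin{cond}\label{c:mix}
One of the following holds:
\begin{enumerate}[(a)]
\item $\sum_{k\ge0}\int_0^{\beta(k)}Q(u)^2\,du<\infty$;
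\item $\E\|Y_0\|^2<\infty$, and both $\beta(k)$ and $\rho(k)$ decay
geometrically.
\end{enumerate}
\end{cond}

Part (a) is the CLT condition of Doukhan, Massart and Rio (1994), written for
$\beta$.

\begin{thm}\label{thm:main}
Under Conditions~\ref{c:b} and~\ref{c:mix}, the series
$\Sigma=\sum_s\gamma(s)$ converges absolutely and, with probability 1,
\begin{equation}\label{eq:gc}
\max_{1\le k\le b_n}\Big\|\sum_{|s|<k}\{\gamma_n(s)-\gamma(s)\}\Big\|\to0 .
\end{equation}
On this event, $\hS\to\Sigma$ for every sequence of windows that satisfies
Condition~\ref{c:w} and
\begin{equation}\label{eq:bv}
\sup_n\|\Delta_1w_n\|_1<\infty,\qquad w_n(s)\to1\ \text{ for each } s .
\end{equation}
\end{thm}

\begin{proof}[Outline of proof]
We write the sum in \eqref{eq:gc} as a signed sum of six quadratic forms. Each
involves only well separated groups of observations, which can be coupled to
independent groups. Products within a group are controlled by fourth moments.
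Products of complete group sums are controlled by an inequality of
Fuk--Nagaev type, whose exponential term $e^{-cn/b_n}$ accounts for
Condition~\ref{c:b}. The pairs of groups cut by the lag $k$ are handled by
Bennett's inequality. Details are in Appendix~\ref{a:main}.
\end{proof}

\begin{corollary}\label{cor:mc}
Let $X$ be Harris ergodic, with any initial distribution, and let
Condition~\ref{c:b} hold. The conclusions of Theorem~\ref{thm:main} hold if
$X$ is
\begin{enumerate}[(a)]
\item polynomially ergodic of order $\xi>1$, and $g$ is bounded; or
\item polynomially ergodic of order $\xi>1+2/\delta$, and
$\E_F\|g\|^{2+\delta}<\infty$; or
\item geometrically ergodic, and $\E_F[\|g\|^2\log(1+\|g\|)]<\infty$; or
\item geometrically ergodic and reversible, and $\E_F\|g\|^2<\infty$; or
\item uniformly ergodic, and $\E_F\|g\|^2<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
See Appendix~\ref{a:main}.
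\end{proof}

\begin{rem}
These are the sufficient conditions for \eqref{eq:clt} collected by Jones
(2004). Part (b) has the ergodicity assumption of Theorem~2 of VFJ, with
$2+\delta$ moments in place of $4+\delta$.
\end{rem}

\begin{rem}
The event in \eqref{eq:gc} does not depend on the window. The window and its
truncation point $\hat b_n$ may therefore be chosen from the data, provided
that $\hat b_n\le b_n$ eventually and that Condition~\ref{c:w} and
\eqref{eq:bv} hold almost surely.
\end{rem}

\subsubsection{Reversible Chains}

For smoother windows, reversibility can replace all rates of mixing.

\begin{cond}\label{c:smooth}
There is a constant $K$ such that
\begin{enumerate}[(a)]
\item $b_n\|\Delta_2w_n\|_1\le K$ for all $n$, and
\item $b_m\le Kb_n$ and $b_n/n\le Kb_m/m$ whenever $m\le n$.
\end{enumerate}
\end{cond}

Part (b) relaxes the customary monotonicity of $b_n$ and $n/b_n$. It holds for
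$b_n=\lfloor n^\nu\rfloor$, $0<\nu<1$.

\begin{thm}\label{thm:rev}
Let $X$ be Harris ergodic, with any initial distribution, and let
$\E_F\|g\|^2<\infty$. Suppose that either
\begin{enumerate}[(a)]
\item $X$ is reversible and $\lim_nn\Var_F(\theta_n)$ is finite, or
\item $g-\theta=u-Pu$ for some $u$ with $\E_F\|u\|^2<\infty$.
\end{enumerate}
Under Conditions~\ref{c:w}, \ref{c:b} and~\ref{c:smooth},
$\hS\to\Sigma=\lim_nn\Var_F(\theta_n)$ with probability 1.
\end{thm}

\begin{proof}[Outline of proof]
The estimator is continuous in a seminorm that measures the oscillation of the
partial sums over blocks of length $b_n$. For forward or backward ergodic
martingale differences, we bound this seminorm by a multiple of the standard
deviation. The forward--backward decomposition of a reversible chain then
reduces the theorem to bounded martingale differences. Details are in
Appendix~\ref{a:rev}.
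\end{proof}

\begin{rem}
Part (a) is the condition of Kipnis and Varadhan (1986). Brown, Rosenthal and
Zhou (2026) show that, for an ergodic reversible chain on a Polish space and
square-integrable $g$, it is also necessary for \eqref{eq:clt}. In that
setting, under Conditions~\ref{c:w}, \ref{c:b} and~\ref{c:smooth},
\emph{the MSVE is strongly consistent whenever the CLT holds}.
\end{rem}

\subsubsection{Strong Invariance Principle}

When an SIP is all that is known about the process, Theorem~\ref{thm:main} can
be applied to the approximating Gaussian sequence.

\begin{thm}\label{thm:sip}
Let $\{X_t\}$ be any process satisfying \eqref{eq:sip}. Suppose that
Conditions~\ref{c:w} and~\ref{c:b} hold and that
$b_n\psi(n)^2\|\Delta_2w_n\|_1^2\to0$. If either
$\sup_n\|\Delta_1w_n\|_1<\infty$ or $b_nn^{-1}\log n\to0$, then $\hS\to\Sigma$
with probability 1.
\end{thm}

\begin{proof}
See Appendix~\ref{a:sip}.
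\end{proof}

\begin{rem}
This contains Theorem~1 of VFJ. It drops their second SIP and their
Conditions 3(a), 3(c), 4(a) and 4(d), and it removes the factor $\log n$ from
their Condition 4(b).
\end{rem}

\subsubsection{Lag Windows and Eigenvalues}

Let $w_n(s)=w(s/b_n)$, where $w$ is even, vanishes outside $(-1,1)$ and has
$w(0)=1$. Then \eqref{eq:bv} holds if $w$ has bounded variation and is
continuous at $0$. This covers every window listed by VFJ, including simple
truncation and the scale-parameter modified Bartlett window, both of which
fail their conditions. Condition~\ref{c:smooth}(a) holds if $w$ is absolutely
continuous on $\mathbb R$ and $w'$ has bounded variation. Examples are the
Bartlett, Parzen, Tukey--Hanning and trapezoidal windows. Whenever
$\hS\to\Sigma$, the ordered eigenvalues also converge, by Theorem~3 of VFJ.

\section{Sharpness}\label{sec:sharp}

We first show that the rate in Condition~\ref{c:b} is necessary.

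\begin{thm}\label{thm:nec}
Suppose \eqref{eq:sip} holds with $\psi(n)=n^{1/2-\lambda}$, $\lambda>0$, and
$\Sigma\ne0$. Let Conditions~\ref{c:w} and~\ref{c:smooth} hold, with
$b_n/n\to0$ and $\liminf_nb_n^{-1}\sum_sw_n(s)>0$. If
$\limsup_nb_nn^{-1}\log\log n>0$, then with probability 1, $\hS$ does not
converge to $\Sigma$.
\end{thm}

\begin{proof}
See Appendix~\ref{a:sip}.
\end{proof}

For example, a geometrically ergodic chain with $2+\delta$ moments satisfies
such an SIP (Banerjee and Vats, 2024). Suppose $\Sigma\ne0$, take the
Bartlett, Parzen or Tukey--Hanning window, and let $b_n\to\infty$ satisfy
$b_n/n\to0$ and Condition~\ref{c:smooth}(b). Then $\hS$ is strongly consistent
if and only if $b_n=o(n/\log\log n)$.

In view of Theorem~\ref{thm:rev}, one might hope that the CLT always implies
strong consistency. This is false, and the same example shows that the orders
in Corollary~\ref{cor:mc}(a) and (b) cannot be lowered.

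\begin{thm}\label{thm:ex}
Let $\delta>0$ and $0<\xi<1+2/\delta$. There are a Harris ergodic chain that is
polynomially ergodic of order $\xi$, a real function $g$ with
$\E_F|g|^{2+\delta}<\infty$, and $\nu\in(0,1/2]$ with the following
properties. The CLT holds with $\Sigma=\lim_nn\Var_F(\theta_n)=1$, but the
Bartlett estimator with $b_n=\lfloor n^\nu\rfloor$ has $\limsup_n\hS=\infty$
with probability 1. If $\xi<1$, then $g$ can be taken bounded.
\end{thm}

\begin{proof}
Choose $a\ge0$ with $a\delta<1$ and $\xi<1+2a$, taking $a=0$ if $\xi<1$. Put
$\nu=1/(2+2a)$. From state $0$ the chain stays put with probability $1/2$.
Otherwise it draws $L\ge2$ with probability proportional to $L^{-3-2a}/\log L$,
visits $(L,1),\dots,(L,2L)$ in order, and returns to $0$. Under $F$, the
excursion with parameter $L$ has mass proportional to $L^{-2-2a}/\log L$.

The return time to $0$ has a moment of order $1+\xi$, so under $F$ the hitting
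time of $0$ has a moment of order $\xi$. The same is then true of the first
simultaneous visit to $0$ of two independent stationary copies (Lindvall,
1992, Chapter~II). The coupling inequality gives polynomial ergodicity of
order $\xi$.

Let $h(0)=f(0)=0$ and $h(L,i)=L^a\min(i,2L-i)$. Let $f(L,i)$ equal $L^a$ for
$i\le L$ and $-L^a$ otherwise, so that $f(X_t)=h(X_t)-h(X_{t-1})$. Adjoin
independent fair signs $\sigma_t$ to the state and put $g=f+\sigma$. Then
$\theta=0$, and $\E_F|g|^{2+\delta}<\infty$ because $a\delta<1$. The difference
$|h(X_n)-h(X_0)|$ is at most the sum of $L^a\min(n,L)$ over the excursions in
progress at times $0$ and $n$. Hence
\[
\E_F\{h(X_n)-h(X_0)\}^2\le C\sum_{L\ge2}\frac{\min(n,L)^2}{L^2\log L}=o(n),
\]
which gives the CLT and the limit of the variance.

By Lemma~\ref{l:init} we may start the chain at $0$. Let the $k$th excursion
have parameter $L_k$ and end at time $n_k$. Then $n_k/k$ has a finite positive
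limit. Since $\E L_1^{1/\nu}=\infty$, the Borel--Cantelli lemma gives
$\limsup_kL_k/n_k^\nu=\infty$. At $n=n_k$ the sample mean of $f$ is zero, and
its Bartlett estimator is $(nb_n)^{-1}$ times the sum of the squared moving
sums of length $b_n$; see \eqref{eq:phi}. If $L_k\ge2b_n$, the ascending half
of the last excursion alone contributes at least
\[
\frac{(L_k/2)(b_nL_k^a)^2}{nb_n}\ \ge\ \frac14\Big(\frac{L_k}{n^\nu}\Big)^{1+2a}.
\]
The Bartlett estimator for $\sigma$ tends to $1$ by Theorem~\ref{thm:main}.
The square root of the Bartlett estimator is a seminorm in the data, so the
estimator for $g$ is unbounded.
\end{proof}

\section{Discussion}\label{sec:disc}

A user who has verified the CLT by one of the conditions in
Corollary~\ref{cor:mc}, or by the Kipnis--Varadhan condition, has nothing more
to check about the chain before using an MSVE with a smooth window. Any
$b_n=\lfloor n^\nu\rfloor$ with $0<\nu<1$ will do. In particular, the choice of
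$\nu$ does not depend on an SIP rate.

Some questions remain. Under the hypotheses of Theorem~\ref{thm:rev} alone, we
have not proved the uniform statement \eqref{eq:gc}, nor consistency for
discontinuous windows. Corollary~\ref{cor:mc} and Theorem~\ref{thm:ex} leave
out the boundary order $\xi=1+2/\delta$. Finally, necessity of the rate
$n/\log\log n$ is shown only for processes with a polynomial SIP rate.

\appendix
\section{Proofs}

All the estimators are symmetric matrices and so are determined by finitely
many quadratic forms. Our hypotheses pass from $Y_t$ to $u^TY_t$, with
$u^T\Sigma u>0$ in Theorem~\ref{thm:nec}. We therefore take $p=1$, and we
assume that $Y_0$ is not almost surely zero. The letter $N$ runs through the
large powers of two, and \emph{summable} means summable over these $N$. The
positive constants $C,c$ may change from line to line.

\subsection{Basic Properties of the Estimator}

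For a real sequence $y$ and $k\le n$, define
\[
\Lambda_n(w;y)=\frac1n\sum_{s,t=1}^nw(t-s)y_sy_t,\qquad
T_{n,k}(y)=\sum_{\substack{1\le s<t\le n\\ t-s\le k}}y_sy_t,\qquad
S_n^*(y)=\max_{j\le n}\Big|\sum_{t=1}^jy_t\Big| .
\]
Thus $\hS=\Lambda_n(w_n;Y-\bar Y_n)$. Put
$T^*_{n,d}=\max_{l\le n,\,k\le d}|T_{l,k}|$. Let $W_{n,k}(y)$ be the largest
absolute value of a sum of at most $k$ consecutive terms of $y_1,\dots,y_n$.
For an interval $I$, let $m(I;y)$ be the largest absolute value of a sum of $y$
over a subinterval of $I$. Finally, define the seminorm $\Phi_{n,k}$ by
\begin{equation}\label{eq:phi}
\Phi_{n,k}(y)^2=\sum_{l\in\mathbb Z}\Big(\sum_{t\in(l,l+k]\cap[1,n]}y_t\Big)^2
=\sum_{s,t=1}^n(k-|t-s|)_+\,y_sy_t .
\end{equation}
Note that $\Phi_{n,k}(y)^2\le8nS_n^*(y)^2$.

\begin{lemma}\label{l:det}
Let $w$ be even and vanish for $|s|\ge b$, where $b\le n$. Write
$\|e\|_1=\sum_{t=1}^n|e_t|$. Then
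\begin{enumerate}[(i)]
\item $|T_{n,k}(y+e)-T_{n,k}(y)|\le2\|e\|_1W_{n,k}(y)+\|e\|_1^2$;
\item $|\Lambda_n(w;y-\bar y_n)-\Lambda_n(w;y)|\le10\,bn^{-2}\|\Delta_1w\|_1S_n^*(y)^2$;
\item $|\Lambda_n(w;y)-\Lambda_n(w;y')|\le n^{-1}\|\Delta_2w\|_1
\max_{k\le b}\Phi_{n,k}(y-y')\{\Phi_{n,k}(y)+\Phi_{n,k}(y')\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by expanding the product. For (ii), \eqref{eq:mix} reduces
the claim to $w(s)=I(|s|<k)$. Summing first along each diagonal $t-s=j$ gives
$|\sum_{s,t}w(t-s)y_t|\le4kS_n^*$. Also $\sum_{s,t}w(t-s)\le2kn$ and
$|\bar y_n|\le S_n^*/n$, and (ii) follows. Part (iii) holds because
$\Lambda_n(w;y)=n^{-1}\sum_k\Delta_2w(k)\Phi_{n,k}(y)^2$.
\end{proof}

\begin{lemma}\label{l:init}
For a Harris ergodic chain, the probability of \eqref{eq:gc} does not depend
on the initial distribution. If $\|\Delta_1w_n\|_1$ is bounded, the same holds
for the events $\{\hS\to\Sigma\}$ and $\{\limsup\hS=\infty\}$.
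\end{lemma}

\begin{proof}
Let $\bar y_n\to0$, so that $S_n^*(y)=o(n)$. Changing finitely many terms of
$y$ changes $y-\bar y_n$ by a vector of bounded $\ell^1$ norm. By
Lemma~\ref{l:det}(i), $T_{n,k}(y-\bar y_n)$ changes by $o(n)$ uniformly in
$k$, and so does $\sum_{t\le n}(y_t-\bar y_n)^2$. Hence the intersections of
our events with the almost sure event $\{\bar Y_n\to0\}$ are tail events.
Their probabilities are the stationary ones, since the law of $X_n$ tends to
$F$ in total variation.
\end{proof}

\subsection{Two Inequalities for Quadratic Forms}

For random variables, $\|\cdot\|_r$ denotes the $L^r$ norm.

\begin{lemma}\label{l:mart}
Let $D_1,\dots,D_n$ be martingale differences with $|D_j|\le x_j$ for
constants $x_j$. Let $V=\sum_jx_j^2$, and let $v$ be the largest sum of $x_j^2$
over $d$ consecutive indices. There is an absolute constant $C$ such that
\[
\|T^*_{n,d}(D)\|_r\le C(\sqrt{rvV}+rv),\qquad r\ge4 .
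\]
\end{lemma}

\begin{proof}
For predictable $F_j$, put $f^*=\max_l|\sum_{j\le l}D_jF_j|$ and
$A=\sum_jx_j^2F_j^2$. Hoeffding's supermartingale gives
$\Pr(f^*>y,\,A\le a)\le2e^{-y^2/2a}$. For $t\ge1$, take $a=t\|A\|_{2r}$ and
$y=2t(r\|A\|_{2r})^{1/2}$ to get $\Pr(f^*>y)\le3t^{-2r}$. Therefore
\begin{equation}\label{eq:az}
\|f^*\|_r\le C(r\|A\|_{2r})^{1/2}.
\end{equation}
Two applications of \eqref{eq:az} show that, for any constants $a_{ij}$,
\begin{equation}\label{eq:hyp}
\Big\|\max_l\Big|\sum_{i<j\le l}a_{ij}D_iD_j\Big|\Big\|_r
\le Cr\Big(\sum_{i<j}a_{ij}^2x_i^2x_j^2\Big)^{1/2}.
\end{equation}

Next fix $k\le d$. Cut the indices into blocks $I$ of length $d$, the last
possibly shorter, and put $v_I=\sum_{j\in I}x_j^2$. Given the past of $I$, we
have $\Pr(m(I;D)^2>z)\le2e^{-z/8v_I}$, and hence
$\E\exp\{m(I;D)^2/16v_I\}\le3$. Jensen's inequality and iteration give
$\E\exp\{\sum_Im(I;D)^2/16v\}\le3^{V/v}$. Thus
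$\|\sum_Im(I;D)^2\|_{2r}\le C(V+rv)$. The sum $F_j=\sum_{j-k\le i<j}D_i$
involves only the block of $j$ and the preceding one, so
$A\le4v\sum_Im(I;D)^2$. By \eqref{eq:az},
\begin{equation}\label{eq:fixk}
\big\|\max_l|T_{l,k}(D)|\big\|_r\le C(\sqrt{rvV}+rv).
\end{equation}

It remains to maximize over $k$. Put $\omega_k=\sum_{0<j-i\le k}x_i^2x_j^2$,
so that $\omega_d\le vV$. Define $L_l(s)$ on $[0,\omega_d]$ by linear
interpolation of the values $L_l(\omega_k)=T_{l,k}(D)$, $0\le k\le d$. The
bound \eqref{eq:fixk} holds for each $L_l(s)$, and \eqref{eq:hyp} gives
$\|\max_l|L_l(s)-L_l(s')|\|_r\le Cr|s-s'|^{1/2}$. Maximizing over the grid of
mesh $2^{-\lceil r\rceil}\omega_d$ costs the bounded factor
$(2^{\lceil r\rceil}+1)^{1/r}$. The successive dyadic refinements add at most
\[
\sum_{i>r}2^{i/r}\,Cr(2^{-i}\omega_d)^{1/2}\le Cr2^{-r/4}\sqrt{vV}\le C\sqrt{vV}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{l:fn}
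Let $\zeta_1,\dots,\zeta_n$ be independent and centered, with
$\sum_i\E\zeta_i^2\le1$. Suppose that any $d$ consecutive variances sum to at
most $\eta$, and put $\kappa=\sum_i\E\zeta_i^4$. For each $\epsilon>0$,
\[
\Pr\{T^*_{n,d}(\zeta)>\epsilon\}+\Pr\{W_{n,d}(\zeta)>1\}
\le C_\epsilon(e^{-c_\epsilon/\eta}+\kappa).
\]
\end{lemma}

\begin{proof}
Use the blocks $I$ above, and let $\eta_I$ and $\kappa_I$ be the sums of the
second and fourth moments over $I$. The inequality of Fuk and Nagaev (1971),
with Etemadi's maximal inequality, gives
$\Pr\{m(I;\zeta)>1/2\}\le C(e^{-c/\eta_I}+\kappa_I)$. Since
$e^{-c/\eta_I}\le C\eta_Ie^{-c/2\eta}$, summing over $I$ bounds the second
probability.

For the first, let $\phi(z)=(z-\epsilon/2)_+$, and let $\sigma,\sigma'$ be
independent sequences of fair signs. We claim that
\begin{equation}\label{eq:sym}
\E\phi\{T^*_{n,d}(\zeta)\}\le\E\phi\{8T^*_{n,d}(\sigma\zeta)\}.
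\end{equation}
This is the usual decoupling by a random partition (Vershynin, 2018,
Section~6.1). The quantity $T^*_{n,d}(\zeta)$ is the sup norm of a vector
$\sum_{i<j}c_{ij}\zeta_i\zeta_j$. That vector is the mean over $\sigma'$ of
$\sum_{i<j}(1-\sigma_i'\sigma_j')c_{ij}\zeta_i\zeta_j$. For fixed $\sigma'$
the latter is bilinear in two independent families, so two symmetrizations
replace $\zeta$ by $\sigma\zeta$ at the cost of a factor $4$. The result is a
difference of two vectors, each distributed as
$\sum_{i<j}c_{ij}\sigma_i\sigma_j\zeta_i\zeta_j$. Convexity gives
\eqref{eq:sym}.

Condition on $\zeta$ and apply Lemma~\ref{l:mart} with $x_j=|\zeta_j|$. Put
\[
A=\max_I\Big|\sum_{i\in I}(\zeta_i^2-\E\zeta_i^2)\Big|,\qquad
A'=\Big|\sum_i(\zeta_i^2-\E\zeta_i^2)\Big| .
\]
Then $v\le2(\eta+A)$, $V\le1+A'$, and $\E A^2+\E A'^2\le2\kappa$. We use
$\phi(z)\le(\epsilon/2)(2z/\epsilon)^r$ for $r\ge1$.

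If $A\le\eta$ and $A'\le1$, take $r=c_\epsilon/\eta$ with $c_\epsilon$ small.
We may assume $r\ge4$, since the lemma is otherwise trivial. The conditional
expectation on the right of \eqref{eq:sym} is then at most $\epsilon e^{-r}$.
In the remaining cases, $r=2$ and $r=4$ bound it by
$C_\epsilon\min\{vV,(vV)^2\}$. If $A'>1$, then $vV\le V^2\le4A'^2$. If $A'\le1$
and $A>\eta$, then $(vV)^2\le64A^2$. Taking expectations and applying Markov's
inequality completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:mc}}\label{a:main}

Fix $\epsilon\in(0,1/256]$. An integer $q\ge1$ and a level $M>0$, depending on
$N$, will be chosen below. Let $Y_t^\circ$ be $Y_t$ clipped to $[-M,M]$ and
then centered, and let $\gamma^\circ$ be its autocovariance.

Cut $\mathbb Z$ into blocks of length $q$ and color them cyclically with three
colors. Let $\chi$ be the indicator of one color or of two colors. The set
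$\{\chi=1\}\cap[1,N]$ splits into groups $G_i\subset(a+3qi,\,a+3qi+2q]$ for
some integer $a$. By the coupling lemma of Berbee (1979), there are
independent vectors $(Z_t)_{t\in G_i}$, each having the law of
$(Y_t^\circ)_{t\in G_i}$ and differing from it with probability at most
$\beta(q)$. Set $Z_t=0$ outside the groups, and put
\[
\zeta_i=\sum_{t\in G_i}Z_t,\qquad U_i=\sum_{t\in G_i}|Z_t|,\qquad
H_i(k)=\sum_{\substack{s,t\in G_i\\0<t-s\le k}}Z_sZ_t .
\]

\begin{lemma}\label{l:block}
Under Condition~\ref{c:mix}, $\sum_s|\gamma(s)|<\infty$, and one can choose
$q=O(\sqrt N)$ and $M$ so that
\begin{enumerate}[(i)]
\item $N^{-1/2}\E\sum_{t=1}^N|\chi_tY_t-Z_t|$ is summable;
\item $\sum_s|\gamma^\circ(s)|\le\Gamma$ for a constant $\Gamma>0$ free of $N$
and $\epsilon$, and
$\sum_s|\gamma^\circ(s)-\gamma(s)|+\sum_{s>q}|\gamma^\circ(s)|\to0$;
\item $N^{-2}\big[\sum_i\E\zeta_i^4+\E\max_k|\sum_i\{H_i(k)-\E H_i(k)\}|^2\big]$
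is summable;
\item $\Pr(\max_iU_i>4\epsilon\sqrt N)$ is summable, and
$\max_i\E[U_i;\,U_i>4\epsilon\sqrt N]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $q=O(\sqrt N)$ there are at most $N/q$ groups. In all cases,
\begin{equation}\label{eq:l1}
\E|\chi_tY_t-Z_t|\le2\E(|Y_0|-M)_++2M\beta(q).
\end{equation}

\emph{Under Condition~\ref{c:mix}(a).} We choose $q$ and $M$ in the manner of
Rio (1995). Put $\beta^{-1}(u)=\#\{k\ge0:\beta(k)>u\}$ and $R=\beta^{-1}Q$.
The function $R$ is nonincreasing and right-continuous, and the hypothesis
reads $\int_0^1RQ<\infty$. Let
\[
u_N=\inf\{u>0:R(u)\le\epsilon\sqrt N\},\qquad q=\beta^{-1}(u_N),\qquad M=Q(u_N).
\]
Then $u_N\to0$, $\beta(q)\le u_N$ and $qM\le\epsilon\sqrt N$. Also $M$
increases to the essential supremum of $|Y_0|$, so $q=O(\sqrt N)$. Since
$U_i\le4qM$, (iv) is immediate. The right side of \eqref{eq:l1} is at most
$4\int_0^{u_N}Q$, and
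\[
\sum_N\sqrt N\int_0^{u_N}Q
=\int_0^1Q(u)\sum_{N:\,\epsilon\sqrt N<R(u)}\sqrt N\,du
\le\frac C\epsilon\int_0^1RQ .
\]
This proves (i).

Put $Q_M=\min(Q,M)$. Let $j\in\{2,4\}$, and let $\ell$ be the largest gap
between consecutive members of $t_1\le\dots\le t_j$. We claim that
\begin{equation}\label{eq:cum}
|\mathrm{cum}(Y^\circ_{t_1},\dots,Y^\circ_{t_j})|\le C\int_0^{\beta(\ell)}Q_M^j .
\end{equation}
Cumulants ignore centering, so we work with the clipped variables. Couple
those to the right of the gap to a copy independent of those to the left, with
failure probability at most $\beta=\beta(\ell)$. The cumulant of the new vector
is zero, which settles the case $\beta=0$. Otherwise put
$A^j=\beta^{-1}\int_0^\beta Q_M^j$. As $Q_M$ is nonincreasing, H\"older's
inequality shows that each mixed moment of order $h\le j$ is at most $A^h$ in
absolute value, and that the coupling changes it by at most $2\beta A^h$.
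Expanding the cumulant in moments gives \eqref{eq:cum}.

The case $j=2$ also applies without clipping. It bounds $|\gamma(s)|$ and
$|\gamma^\circ(s)|$ by the summable sequence $C\int_0^{\beta(|s|)}Q^2$, and it
bounds $\sum_{s>q}|\gamma^\circ(s)|$ by $C\int_0^{u_N}RQ$. Dominated
convergence gives (ii).

For (iii), put $\mu=\min(\beta^{-1},2q)$ and
\[
\kappa_N=\frac{q\log^2(2q)}N+\frac{\sqrt q}N\int_0^1\mu^{5/2}Q_M^4 .
\]
We have
$\sqrt q\,\mu^{5/2}Q_M^4=(qQ_M)^{1/2}(\mu Q_M)^{5/2}Q_M
\le N^{1/4}\min(R,\sqrt N)^{5/2}Q$.
Since $\sum_NN^{-3/4}\min(R,\sqrt N)^{5/2}\le CR$, the sequence $\kappa_N$ is
summable.

For four points in one group, the right side of \eqref{eq:cum} equals
$C\int_0^1I(\ell<\mu)Q_M^4$, and $\ell<\mu$ forces their diameter to be less
than $3\mu$. Hence $\E\zeta_i^4\le3(2q\Gamma)^2+Cq\int\mu^3Q_M^4$, and so
$\sum_i\E\zeta_i^4\le CN^2\kappa_N$.

Next let $A_k=\sum_i\sum_{t,t+k\in G_i}\{Z_tZ_{t+k}-\gamma^\circ(k)\}$, which
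vanishes for $k\ge2q$. Let $K<2q$ be a power of two and let $J\subset[K,2K)$
be an interval. The covariance of two products is a fourth cumulant plus two
products of covariances. By independence of the groups and the same count of
quadruples,
\[
\Var\Big(\sum_{k\in J}A_k\Big)\le2N|J|\Gamma^2+CN|J|^2c_K,
\qquad c_K=\int_0^1\mu\,I(3\mu>K)\,Q_M^4 .
\]
Every initial segment of $[K,2K)$ is a union of dyadic intervals of distinct
lengths $h$, and there are $K/h$ intervals of length $h$. Therefore
\[
\Big\|\max_{k<2K}\Big|\sum_{j=K}^kA_j\Big|\Big\|_2
\le C\sum_{h}\{N(K+Khc_K)\}^{1/2}
\le C\sqrt N\{\sqrt K\log(2K)+K\sqrt{c_K}\}.
\]
Sum over $K$, and use
\[
\Big(\sum_KK\sqrt{c_K}\Big)^2\le\sum_KK^{1/2}\sum_KK^{3/2}c_K
\le C\sqrt q\int_0^1\mu^{5/2}Q_M^4 .
\]
This gives $\E\max_k|\sum_{j=1}^kA_j|^2\le CN^2\kappa_N$ and proves (iii).

\emph{Under Condition~\ref{c:mix}(b).} Take $M=\sqrt N$ and
$q=\lceil N^{1/10}\rceil$. Part (i) follows from \eqref{eq:l1}, because
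$\sum_N\sqrt N(|y|-\sqrt N)_+\le Cy^2$. Part (ii) follows by dominated
convergence, because $|\gamma(s)|$ and $|\gamma^\circ(s)|$ are at most
$\rho(s)\E Y_0^2$ for $s\ge1$.

For a centered stationary sequence $\{V_t\}$ whose $\rho$ coefficients decay
geometrically, Shao (1995) shows that
$\E(\sum_{t\le n}V_t)^4\le C\{n^2(\E V_0^2)^2+n\E V_0^4\}$, where $C$ depends
only on the bound for $\rho$. Applying this to
$|Y_t^\circ|-\E|Y_t^\circ|$ gives
\[
N^{-2}\sum_i\E U_i^4\le CN^{-1}\{q^3+\E\min(|Y_0|,\sqrt N)^4\}.
\]
This is summable, since $\sum_NN^{-1}\min(|y|,\sqrt N)^4\le Cy^2$. Together
with $\E U_i^2\le Cq^2$ and Markov's inequality, it proves (iv). It also
bounds the first term of (iii).

For the second term, symmetrize with signs $\sigma_i$ and condition on $Z$.
Each function $H_i$ lies in the convex hull of the functions
$k\mapsto\pm U_i^2I(k\ge j)$. By convexity, it suffices to bound
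$\E_\sigma\max_k|\sum_i\sigma_iH_i(k)|^2$ when every $H_i$ is of this form.
Order the indices $i$ by their thresholds $j$. Doob's inequality then gives
the bound $4\sum_iU_i^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=\max\{\lceil N^{3/4}\rceil,\max_{n\le N}b_n\}$. Then
$b=o(N/\log\log N)$, so $e^{-cN/b}$ is summable for every $c>0$. We first show
that, with probability 1,
\begin{equation}\label{eq:goal}
\max_{n\le N,\,k\le b}|T_{n,k}(Y)-\E T_{n,k}(Y)|=o(N).
\end{equation}
Every quadratic form satisfies
\[
T(x+y+z)=T(x+y)+T(y+z)+T(x+z)-T(x)-T(y)-T(z).
\]
Apply this to the three colors. By the Borel--Cantelli lemma, it is enough to
show that, for each of the six choices of $\chi$, the maximum in
\eqref{eq:goal} with $\chi Y$ in place of $Y$ is at most $C\epsilon N$ outside
events of summable probability. Here $C$ must not depend on $\epsilon$.

\emph{Step 1: passing to complete independent groups.} Put
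$d=\lceil b/q\rceil$. Since $\E\zeta_i^2\le2q\Gamma$, Lemma~\ref{l:fn} applies
to $\zeta_i/\sqrt{2\Gamma N}$ with $\eta=2b/N$. With Lemma~\ref{l:block}, it
shows that outside events of summable probability,
\begin{equation}\label{eq:good}
\begin{gathered}
\max_iU_i\le4\epsilon\sqrt N,\qquad W_{N,b}(Z)\le C\sqrt N,\\
\max_{l,\;k\le d}|T_{l,k}(\zeta)|\le C\epsilon N,\qquad
\sum_{t=1}^N|\chi_tY_t-Z_t|\le\epsilon\sqrt N .
\end{gathered}
\end{equation}
For the second bound, note that an interval of length $b$ contains at most $d$
complete groups and two partial ones.

By Lemma~\ref{l:det}(i), replacing $\chi Y$ by $Z$ changes $T_{n,k}$ by at
most $C\epsilon N$. By Lemma~\ref{l:block}(ii), it changes the expectation by
$o(N)$, uniformly in $n$ and $k$. Deleting an incomplete last group changes
$T_{n,k}(Z)$ by at most $W_{N,b}(Z)\max_iU_i\le C\epsilon N$, and its
expectation by at most $2q\Gamma=o(N)$. So we may assume that $n$ is the right
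end of a group $G_l$.

\emph{Step 2: decomposition.} For $i<j$, let $h_{ij}(k)$ be the sum of
$Z_sZ_t$ over $s\in G_i$ and $t\in G_j$ with $t-s\le k$. All such $s,t$ satisfy
$|t-s-3q(j-i)|<2q$. Thus $h_{ij}(k)=\zeta_i\zeta_j$ if $3q(j-i)\le k-2q$, and
$h_{ij}(k)=0$ if $3q(j-i)\ge k+2q$. Consequently
\[
T_{n,k}(Z)-\E T_{n,k}(Z)=\sum_{i\le l}\{H_i(k)-\E H_i(k)\}+T_{l,k'}(\zeta)
+\sum_{e}\sum_{i\le l-e}h_{i,i+e}(k),
\]
where $0\le k'\le d$ and $e$ takes at most two positive values, determined by
$k$. The first term is a vector-valued martingale in $l$. By Doob's inequality
and Lemma~\ref{l:block}(iii), its maximum over $l$ and $k$ exceeds
$\epsilon N$ with summable probability. The second term is bounded in
\eqref{eq:good}.

\emph{Step 3: the third term.} Let $h'_{ij}$ be $h_{ij}$ multiplied by the
indicator that $U_i,U_j\le4\epsilon\sqrt N$. The two agree on the event
\eqref{eq:good}. We have $|h'_{ij}|\le16\epsilon^2N$ and
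$\E h_{ij}'^2\le\E h_{ij}^2\le(2q\Gamma)^2$. Since the groups are centered and
independent, Lemma~\ref{l:block}(iv) gives
\[
|\E h'_{ij}|\le\big(\max_i\E[U_i;\,U_i>4\epsilon\sqrt N]\big)^2=o(1).
\]
The means therefore contribute $o(N)$.

Fix $(e,k,l)$ and split the sum over $i$ according to the parity of
$\lfloor i/e\rfloor$. Each half has independent terms, with total variance
$O(Nq)=O(N^{3/2})$. Bennett's inequality states that a sum of independent
centered terms bounded by $A$, with total variance at most $V$, exceeds $x$ in
absolute value with probability at most $2(\mathrm eV/Ax)^{x/A}$. For
$A=32\epsilon^2N$ and $x=\epsilon N$ the exponent is at least $8$, so the
probability is $O(N^{-4})$. There are at most $N^3$ triples. This proves
\eqref{eq:goal}.

\emph{Step 4: centering.} We have
$\E T_{n,k}(Y)=\sum_{s=1}^k(n-s)\gamma(s)$ and $\sum_s|\gamma(s)|<\infty$. The
process is mixing, so $n^{-1}\sum_{t\le n}Y_t^2\to\gamma(0)$. Thus
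\eqref{eq:goal} gives \eqref{eq:gc} for the uncentered autocovariances, and it
does so for every sequence satisfying Condition~\ref{c:b}.

Apply this to $b_n'=\lceil na_n/\log\log n\rceil$, where
$a_n^2=\sup_{j\ge n}b_jj^{-1}\log\log j$. The Bartlett window is an average of
simple truncations, so $\Phi_{n,b_n'}(Y)^2=O(nb_n')$. By \eqref{eq:phi} and
the Cauchy--Schwarz inequality,
$(b_n'\sum_{t\le n}Y_t)^2\le2n\Phi_{n,b_n'}(Y)^2$. Since $a_n$ decreases to
zero,
\[
S_n^*(Y)^2=O(a_n^{-1}n\log\log n)=o(n^2/b_n).
\]
Lemma~\ref{l:det}(ii) now gives \eqref{eq:gc}.

Finally, by \eqref{eq:mix}, $|\hS-\sum_sw_n(s)\gamma(s)|$ is at most
$\|\Delta_1w_n\|_1$ times the maximum in \eqref{eq:gc}. The sum
$\sum_sw_n(s)\gamma(s)$ tends to $\Sigma$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mc}]
By Lemma~\ref{l:init} we may take the chain to be stationary. We use the
following facts, reviewed by Jones (2004). Polynomial ergodicity gives
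$\beta(k)=O(k^{-\xi})$. Geometric ergodicity gives geometric decay of $\beta$.
In cases (d) and (e), $\rho$ also decays geometrically, so
Condition~\ref{c:mix}(b) holds.

In the other cases Condition~\ref{c:mix}(a) holds. Case (a) is immediate. In
case (b), H\"older's inequality gives
$\int_0^\beta Q^2\le C\beta^{\delta/(2+\delta)}$. In case (c),
$\beta^{-1}(u)\le C\{1+\log(1/u)\}$, and $\int_0^1Q^2\log(1/u)\,du$ is finite,
as is seen by separating the set where $Q(u)\le u^{-1/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rev}}\label{a:rev}

Let $b=b(N)$ be powers of two with $b\to\infty$ and $b\le N/\log\log N$. Cut
$[1,N]$ into $N/b$ blocks $I$ of length $b$, and define the seminorms
\[
\Omega_N(y)=\Big(\sum_Im(I;y)^2\Big)^{1/2},\qquad
\|y\|_*=\limsup_NN^{-1/2}\Omega_N(y).
\]
An interval of length $k\le b$ meets at most two blocks, and each block meets
at most $2b$ such intervals. Hence, for $n\le N$ and $k\le b$,
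\begin{equation}\label{eq:om}
\Phi_{n,k}(y)^2\le4b\,\Omega_N(y)^2,\qquad S_N^*(y)^2\le(N/b)\,\Omega_N(y)^2 .
\end{equation}

\begin{lemma}\label{l:cob}
If $\{h_t\}$ is stationary, ergodic and square-integrable, and
$y_t=h_t-h_{t-1}$, then $\|y\|_*=0$ with probability 1.
\end{lemma}

\begin{proof}
For each $A>0$, $\Omega_N(y)^2\le4A^2N/b+8\sum_{t=0}^Nh_t^2I(|h_t|>A)$. Apply
the ergodic theorem and let $A\to\infty$.
\end{proof}

The next lemma is the main step. The ergodic theorem gives no rate for the
quadratic variation of a martingale. We control the blocks on which it is
large through the busy periods of a stationary queue, constructed as in Loynes
(1962).

\begin{lemma}\label{l:dom}
Let $\{D_t\}_{t\in\mathbb Z}$ be stationary, ergodic and square-integrable.
Suppose that $\E(D_t\mid D_s,\,s<t)=0$ or that $\E(D_t\mid D_s,\,s>t)=0$. Then
$\|D\|_*\le C\|D_0\|_2$ with probability 1, where $C$ is an absolute constant.
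\end{lemma}

\begin{proof}
Normalize $\E D_0^2=1$. Consider the first case, with natural filtration
$\{\mathcal F_t\}$. Put $V_t=3\{D_t^2+\E(D_t^2\mid\mathcal F_{t-1})\}$, which
has mean $6$. Write $V(J)$ for its sum over an interval $J$.

\emph{Step 1: truncation.} Let
\[
D_t'=D_tI(|D_t|\le\sqrt N)-\E\{D_tI(|D_t|\le\sqrt N)\mid\mathcal F_{t-1}\}.
\]
Then $D_t'^2\le4N$ and $D_t'^2+\E(D_t'^2\mid\mathcal F_{t-1})\le V_t$. The mean
of $N^{-1/2}\sum_{t=1}^N|D_t-D_t'|$ is at most
$2\sqrt N\,\E[|D_0|;\,|D_0|>\sqrt N]$, which is summable. So
$\Omega_N(D-D')=o(\sqrt N)$ almost surely.

Now set $D_t'=0$ whenever $V([1,t-1])>7N$. This change is predictable. By the
ergodic theorem it almost surely has no effect on $[1,N]$ for large $N$. It
ensures that $\sum_{t=1}^ND_t'^2\le11N$.

\emph{Step 2: the excess variation.} Put $x_I=(V(I)-7b)_+$ and
\[
L_t=\sup_{s\le t}\{V((s,t])-7(t-s)\}.
\]
This process is finite, stationary and adapted, and $L_t=(L_{t-1}+V_t-7)_+$.
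If it never vanished it would tend to $-\infty$, so $\Pr(L_0=0)>0$. Its zeros
cut $\mathbb Z$ into cycles $J=(a,a']$, and $V(J)\le7|J|$ because $L_{a'}=0$.

Let $J=(a,a']$ be the cycle containing the last point of a block $I=(s,s+b]$.
If $a>s$, then $V((s,a])\le7b$ because $L_a=0$. In either case
$x_I\le V(I\cap J)$. Therefore $\sum_Ix_I^2\le49\sum_J|J|^2$, where the sum is
over the cycles that meet $[1,N]$.

Let $E_N\in\mathcal F_0$ be the event that $L$ has a zero in $[-N,0]$. On
$E_N$, all these cycles have $a\in[-N,N)$. If $\tau$ is the first positive
zero of $L$, stationarity gives
\begin{equation}\label{eq:kac}
N^{-2}\E\Big[\min\Big(\sum_Ix_I^2,N^2\Big);E_N\Big]
\le98N^{-1}\E[\min(\tau,N)^2;\,L_0=0].
\end{equation}
The right side is summable. Indeed, $\sum_NN^{-1}\min(\tau,N)^2\le C\tau$, and
$\E[\tau;\,L_0=0]=1$ by Kac's formula.

\emph{Step 3: splitting the blocks.} In each block $I$, stop at the first
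time that the sum of $V_t$ from the start of $I$ exceeds $7b$. Let $I^-$ and
$I^+$ be the parts of $I$ strictly before and strictly after this time, with
$I^-=I$ if there is no such time. Put $A_I=m(I^-;D')^2$ and $B_I=m(I^+;D')^2$.
Then
\[
\Omega_N(D')^2\le3\Big(\sum_IA_I+11N+\sum_IB_I\Big).
\]

Since $e^{x-x^2/2}\le1+x+x^2/2$, the products of
$\exp(\alpha D_t'-\alpha^2V_t/2)$ form a supermartingale for each real
$\alpha$ (Bercu and Touati, 2008). Given the past of $I$, it follows that
$\Pr(A_I>z)\le2e^{-z/56b}$, and hence $\E\exp(A_I/112b)\le3$. For a large
absolute constant $C$ we obtain
\[
\Pr\Big(\sum_IA_I>CN\Big)\le3^{N/b}e^{-CN/112b}\le e^{-2N/b}\le(\log N)^{-2},
\]
which is summable.

Put $v_I=\sum_{t\in I^+}D_t'^2$. Then $v_I\le x_I$ and $\sum_Iv_I\le11N$. Given
the past of $I$, Doob's inequality gives $\E B_I\le16\E v_I$, and Burkholder's
gives $\E B_I^2\le C\E v_I^2$. Thus $B_I-16v_I$ are supermartingale
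differences, and Chebyshev's inequality yields
\[
\Pr\Big(\sum_IB_I>177N\;\Big|\;\mathcal F_0\Big)
\le\frac C{N^2}\E\Big(\sum_Iv_I^2\;\Big|\;\mathcal F_0\Big)
\le\frac C{N^2}\E\Big\{\min\Big(\sum_Ix_I^2,N^2\Big)\;\Big|\;\mathcal F_0\Big\}.
\]
By \eqref{eq:kac}, $\Pr\{\Omega_N(D')^2>CN,\ E_N\}$ is summable. Almost surely
$E_N$ occurs for all large $N$, and the first case follows.

In the second case, apply the same estimates to $\{D_{-t}\}$ on the interval
$[-N,-1]$. By stationarity the probability bounds are unchanged. We now need
$V([-N,-1])\le7N$ and a zero of $L$ in $[-2N-1,-N-1]$. By the ergodic theorem,
both hold almost surely for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
By Lemma~\ref{l:init} we may take the chain to be stationary. Let $b(N)$ be
the least power of two that is at least $\max_{n\le N}b_n$. By
Condition~\ref{c:smooth}(b), $b(N)\le Cb_n$ for $N/2<n\le N$.
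Lemma~\ref{l:det}(iii), \eqref{eq:om} and Condition~\ref{c:smooth}(a) give
\begin{equation}\label{eq:cont}
\limsup_n|\Lambda_n(w_n;y)-\Lambda_n(w_n;y')|
\le C\|y-y'\|_*(\|y\|_*+\|y'\|_*)
\end{equation}
whenever the seminorms are finite.

\emph{Martingale differences.} Let $D$ be a bounded, stationary and ergodic
martingale difference sequence. Lemma~\ref{l:mart} with $r=c_\epsilon N/b$
gives $\Pr\{T^*_{N,b}(D)>\epsilon N\}\le e^{-c_\epsilon N/b}$, which is
summable. By \eqref{eq:mix} and the ergodic theorem,
$\Lambda_n(w_n;D)\to\E D_0^2$ almost surely. If $D$ is only square-integrable,
truncate it at a fixed level and subtract the conditional mean. The remainder
is a stationary ergodic martingale difference sequence with arbitrarily small
variance. Lemma~\ref{l:dom} and \eqref{eq:cont} give the same limit.

\emph{Case (b).} Put $D_t=u(X_t)-Pu(X_{t-1})$. Then
$Y_t=D_t+Pu(X_{t-1})-Pu(X_t)$ and $\Sigma=\E D_0^2$. By Lemma~\ref{l:cob},
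$\|Y-D\|_*=0$. Hence $\|Y\|_*<\infty$ and $\Lambda_n(w_n;Y)\to\Sigma$.

\emph{Case (a).} We use the forward--backward martingale decomposition; see Wu
(1999). Put $f=g-\theta$, and let $\mu_f$ be its spectral measure for the
self-adjoint operator $P$. Then
\[
\Sigma=\Sigma(f):=\int\frac{1+\lambda}{1-\lambda}\,\mu_f(d\lambda)<\infty .
\]
Let $f_j$ be the spectral projection of $f$ on $[-1,1-1/j]$. Then $f_j\to f$
in $L^2(F)$, $\Sigma(f-f_j)\to0$ and $\Sigma(f_j)\to\Sigma$. Also
$f_j=u_j-Pu_j$ for some $u_j\in L^2(F)$, so case (b) applies to $f_j$.

Put $d_j(x,y)=u_j(y)-Pu_j(x)$. With norms taken under the symmetric measure
$F(dx)P(x,dy)$,
\[
f_j(x)+f_j(y)=d_j(x,y)+d_j(y,x),\qquad \|d_i-d_j\|_2^2=\Sigma(f_i-f_j).
\]
So $d_j$ converges to some $d$ in $L^2$. Write $h=f-f_j$ and $e=d-d_j$. Then
$\|e\|_2^2=\Sigma(h)$ and
\[
2h(X_t)=e(X_{t-1},X_t)+e(X_t,X_{t-1})+\{h(X_t)-h(X_{t-1})\}.
\]
The first term is a forward martingale difference. By reversibility, the
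second is a backward one. Lemmas~\ref{l:cob} and~\ref{l:dom} give
$\|(f-f_j)(X)\|_*\le C\Sigma(f-f_j)^{1/2}$. Letting $j\to\infty$ in
\eqref{eq:cont}, we again find $\|Y\|_*<\infty$ and
$\Lambda_n(w_n;Y)\to\Sigma$.

\emph{Centering.} The proof that $\|Y\|_*<\infty$ used only
Lemmas~\ref{l:cob} and~\ref{l:dom}. It is therefore also valid when $b(N)$ is
the largest power of two not exceeding $N/\log\log N$. With that choice,
\eqref{eq:om} gives $S_n^*(Y)^2=O(n\log\log n)$. By Lemma~\ref{l:det}(ii) and
Condition~\ref{c:b}, $\hS-\Lambda_n(w_n;Y)\to0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sip} and~\ref{thm:nec}}\label{a:sip}

By \eqref{eq:sip}, $Y=\Sigma^{1/2}G+e$, where the $G_t$ are independent
standard normal variables and $S_n^*(e-\bar e_n)=O(\psi(n))$. Hence
$\Phi_{n,k}(e-\bar e_n)=O(\sqrt n\,\psi(n))$ uniformly in $k\le n$. Put
$\widetilde\Sigma_n=\Lambda_n(w_n;G-\bar G_n)$.

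\begin{proof}[Proof of Theorem~\ref{thm:sip}]
Theorem~\ref{thm:main} applied to $G$ shows that eventually
$\Phi_{n,k}(G-\bar G_n)^2\le2nk$ for all $k\le b_n$. By
Lemma~\ref{l:det}(iii),
\[
|\hS-\Sigma\widetilde\Sigma_n|
=O\big(\|\Delta_2w_n\|_1\{\psi(n)^2+\psi(n)\sqrt{b_n}\}\big).
\]
This tends to zero by hypothesis, since $b_n\|\Delta_2w_n\|_1\ge1$.

If $\|\Delta_1w_n\|_1$ is bounded, then $\widetilde\Sigma_n\to1$ by
\eqref{eq:gc} and \eqref{eq:mix}. In the other case, $\widetilde\Sigma_n$ is a
Gaussian quadratic form whose matrix has trace $1+O(b_n/n)$. Its operator norm
and squared Frobenius norm are both $O(b_n/n)$. The Hanson--Wright inequality
(Vershynin, 2018, Section~6.2) gives
$\Pr(|\widetilde\Sigma_n-1|>\epsilon)\le2e^{-c_\epsilon n/b_n}$ for large $n$.
The sum over all $n$ is finite when $b_nn^{-1}\log n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
There are arbitrarily large $n_0$ with $n_0/b_{n_0}\le C\log\log n_0$. By
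Condition~\ref{c:smooth}(b), there is a constant $A$ such that every power of
two in each interval $[\sqrt{n_0},n_0]$ belongs to
\[
\mathcal N=\{N:N/b_N\le A\log\log N\}.
\]
Hence $\sum_{N\in\mathcal N}(\log N)^{-1/2}=\infty$. By
Lemma~\ref{l:det}(iii) and the law of the iterated logarithm, along
$\mathcal N$,
\[
|\hS-\Sigma\widetilde\Sigma_N|=O\big(b_N^{-1}\psi(N)\sqrt{N\log\log N}\big)\to0 .
\]
So it suffices to show that $\widetilde\Sigma_N\not\to1$ along $\mathcal N$.

Let $v_t$ equal $\sqrt{2/N}$ on $(N/2,3N/4]$, $-\sqrt{2/N}$ on $(3N/4,N]$, and
zero elsewhere. This is a unit vector with sum zero. The standard normal
variable $\zeta=\sum_tv_tG_t$ is independent of $G-\zeta v$, which determines
$G_1,\dots,G_{N/2}$. Given $G-\zeta v$, we have $\widetilde\Sigma_N=f(\zeta)$
for a quadratic polynomial $f$ with leading coefficient
\[
a=\Lambda_N(w_N;v)=N^{-1}\sum_sw_N(s)+O(b_N^2/N^2)\ge cb_N/N .
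\]

Choose $x>0$ with $2ax^2=5\epsilon$. Then $f(z+x)-2f(z)+f(z-x)=5\epsilon$ for
every $z$. So for each $z\in[0,1]$, we have $|f-1|>\epsilon$ at one of these
three points. The set $\{|f-1|>\epsilon\}\cap[-x-1,x+1]$ therefore has
Lebesgue measure at least $1/3$. For large $N\in\mathcal N$ it follows that
\[
\Pr\big(|\widetilde\Sigma_N-1|>\epsilon\mid G_1,\dots,G_{N/2}\big)
\ge ce^{-x^2}\ge c(\log N)^{-CA\epsilon}.
\]
Take $\epsilon$ with $CA\epsilon\le1/2$. By L\'evy's conditional
Borel--Cantelli lemma, with probability 1, $|\widetilde\Sigma_N-1|>\epsilon$
for infinitely many $N\in\mathcal N$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Atchad\'e, Y. F. (2011). Kernel estimators of asymptotic variance for
adaptive Markov chain Monte Carlo. \emph{Ann. Statist.} 39, 990--1011.
\item Banerjee, A. and Vats, D. (2024). Multivariate strong invariance
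principles in Markov chain Monte Carlo. arXiv:2211.06855.
\item Berbee, H. C. P. (1979). \emph{Random Walks with Stationary Increments
and Renewal Theory}. Mathematisch Centrum, Amsterdam.
\item Bercu, B. and Touati, A. (2008). Exponential inequalities for
self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18,
1848--1869.
\item Brown, A., Rosenthal, J. S. and Zhou, Q. (2026). Markov chain CLTs:
resolving open problems. arXiv:2609.07819.
\item Damerdji, H. (1991). Strong consistency and other properties of the
spectral variance estimator. \emph{Management Sci.} 37, 1424--1440.
\item de Jong, R. M. (2000). A strong consistency proof for heteroskedasticity
and autocorrelation consistent covariance matrix estimators.
\emph{Econometric Theory} 16, 262--268.
\item de Jong, R. M. and Davidson, J. (2000). Consistency of kernel estimators
of heteroscedastic and autocorrelated covariance matrices. \emph{Econometrica}
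68, 407--423.
\item Doukhan, P., Massart, P. and Rio, E. (1994). The functional central
limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 30, 63--82.
\item Flegal, J. M. and Jones, G. L. (2010). Batch means and spectral variance
estimators in Markov chain Monte Carlo. \emph{Ann. Statist.} 38, 1034--1070.
\item Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums
of independent random variables. \emph{Theory Probab. Appl.} 16, 643--660.
\item Ge, M. and Liu, Y. (2026). Time-uniform dependent central limit theory.
arXiv:2610.29288.
\item Glynn, P. W. and Whitt, W. (1992). The asymptotic validity of sequential
stopping rules for stochastic simulations. \emph{Ann. Appl. Probab.} 2,
180--198.
\item Jones, G. L. (2004). On the Markov chain central limit theorem.
\emph{Probab. Surv.} 1, 299--320.
\item Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for
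additive functionals of reversible Markov processes and applications to simple
exclusions. \emph{Comm. Math. Phys.} 104, 1--19.
\item Lindvall, T. (1992). \emph{Lectures on the Coupling Method}. Wiley.
\item Loynes, R. M. (1962). The stability of a queue with non-independent
inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} 58,
497--520.
\item Pengel, A., Yang, J. and Zhou, Z. (2024). Gaussian approximation and
output analysis for high-dimensional MCMC. arXiv:2407.05492.
\item Rio, E. (1995). The functional law of the iterated logarithm for
stationary strongly mixing sequences. \emph{Ann. Probab.} 23, 1188--1203.
\item Shao, Q.-M. (1995). Maximal inequalities for partial sums of
$\rho$-mixing sequences. \emph{Ann. Probab.} 23, 948--965.
\item Vats, D., Flegal, J. M. and Jones, G. L. (2015). Strong consistency of
multivariate spectral variance estimators. arXiv:1507.08266.
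\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge
University Press.
\item Wu, L. (1999). Forward-backward martingale decomposition and compactness
results for additive functionals of stationary ergodic Markov processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35, 121--141.
\end{list}

\end{document}
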